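\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Hev}{H^{\mathrm{ev}}}

\begin{document}

\title{Hodge numbers of symplectic deformation equivalent threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two smooth projective threefolds whose K\"ahler forms are
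symplectic deformation equivalent have the same Hodge numbers, unless
both have Kodaira dimension $0$ or both have Kodaira dimension $1$,
and one of them is birational to a family of abelian surfaces over a
curve.  The minimal models may have arbitrary terminal singularities.
The only symplectic invariants we use are the Chern classes and the
genus zero Gromov--Witten invariants.  We show by example that these
do not determine the Hodge numbers in the two excluded cases, where
the symplectic question remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective threefold with a K\"ahler form
$\omega$.  By the Hodge--Riemann relations the bilinear form $(u,v)
\mapsto \int_X u\, v\, [\omega]$ on $H^2(X,\R)$ has exactly
$2h^{2,0}+1$ positive eigenvalues.  The other Hodge numbers can be
computed from $h^{2,0}$, the Betti numbers and $c_1c_2$.  Hence the
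symplectic manifold $(X,\omega)$ determines the Hodge numbers of $X$.
The smooth manifold does not, as Kotschick and Schreieder showed
\cite{KS}.  Between the two lies the structure that is canonically
attached to the variety: the {\em deformation class} of $\omega$.  Ruan
proved that it is finer than the diffeomorphism type \cite{R1}.  Does
it determine the Hodge numbers, and in particular the geometric genus?
Counting eigenvalues no longer works, since a K\"ahler form may deform
to a symplectic form that violates the hard Lefschetz theorem
\cite{C}.

Several birational properties are known to depend only on the
deformation class.  Koll\'ar \cite{Ko} and Ruan \cite{R2} proved this
for uniruledness, which answers our question for uniruled threefolds.
Voisin \cite{V1} and Tian \cite{T} proved it for rational connectedness
of threefolds.  Wu \cite{W} recently proved it for the Kodaira
dimension of certain threefolds, among them the point blow-ups of
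smooth threefolds with nef canonical class.

In Theorem~\ref{main} we answer the question positively for all
threefolds apart from certain fibrations in abelian surfaces.  In
particular the answer is yes whenever one of the two threefolds has
Kodaira dimension at least $2$.  For threefolds of general type we
also express $h^{2,0}$ in terms of the cohomology ring and $c_1$
(Proposition~\ref{formula}).  We do not settle the case of abelian
fibrations.  We show in Section~\ref{examples} that it cannot be
settled by genus zero Gromov--Witten invariants alone.

The main outside tool is Iritani's blow-up formula \cite{I}.  The idea
of combining it with weak factorization to turn a factor of quantum
cohomology into a birational invariant is due to Katzarkov,
Kontsevich, Pantev and Yu \cite{KKPY}; see also
\cite[\S 5.1.1]{Lec} for resolutions of minimal threefolds.  The use of
cup products to constrain Hodge structures goes back to Voisin
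\cite{V2}.

\section{Preliminaries}

Here we fix notation and collect what we need about Hodge theory,
minimal models and quantum cohomology.  Unless we say otherwise, a
{\bf threefold} is smooth, connected and projective over $\C$, and
cohomology has real coefficients.  We write $K=-c_1$ for the canonical
class, $\kappa$ for the Kodaira dimension and $p$ for the class of a
point.  We identify $H^4$ with $H_2$.  A dot denotes the cup product,
followed by integration when the product has top degree.  Curve
classes are taken modulo torsion.  All Gromov--Witten invariants are
primary, of genus zero, and have insertions of even degree.

\begin{definition}
Two threefolds $X$ and $X'$ are {\bf symplectic deformation
equivalent} if there is a diffeomorphism $X\to X'$ which pulls a
K\"ahler form back to a form that can be joined to a K\"ahler form of
$X$ by a path of symplectic forms.  They are {\bf GW-equivalent} if
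there is an orientation preserving diffeomorphism which matches their
real Chern classes and their Gromov--Witten invariants.
\end{definition}

The first relation implies the second, because the algebraic and the
symplectic invariants agree \cite{LT}.  A threefold is uniruled iff
some invariant in a class $\beta\neq 0$ with an insertion $p$ is
nonzero \cite{Ko,R2}.  By Riemann--Roch
\begin{equation}\label{RR}
1-h^{1,0}+h^{2,0}-h^{3,0}=c_1c_2/24 .
\end{equation}
So for GW-equivalent threefolds the difference $h^{2,0}-h^{3,0}$ is
the same, and if $h^{2,0}$ is the same then so are all Hodge numbers.

For $\alpha\in H^2(X)$ put $B_\alpha(u,v)=\alpha\cdot u\cdot v$.  If
$\alpha$ is nef then, as a limit of K\"ahler classes, it gives a form
$B_\alpha$ with at most $2h^{2,0}+1$ positive eigenvalues on $H^2(X)$
and at most one on $H^{1,1}(X,\R)$.  We call this the {\bf index
theorem}.

A threefold $X$ which is not uniruled is birational to a {\bf minimal
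model} $Y$.  This is a projective $\Q$-factorial variety with
terminal, hence isolated, singularities and with $K_Y$ nef \cite{KM}.
By the abundance theorem $K_Y$ is semiample \cite{Ka2}.  We fix a
projective resolution $\hY\to Y$ which is an isomorphism over the
smooth locus.  For any projective resolution $W\to Y$ we denote the
pull-back of $K_Y$ by $N$.  Then
\begin{equation}\label{disc}
K_W=N+\sum a_iE_i,\qquad a_i>0,
\end{equation}
where $E_i$ runs over all exceptional prime divisors.  Each $E_i$ is
contracted by a minimal model program over $Y$ and is therefore
uniruled.  The Kodaira dimension is the largest $j$ with $N^j\neq 0$.

The big quantum product on $\Hev(X)$ is defined by
$$
(a*b,c)=\int_X abc+\sum_{\beta\neq 0}\sum_{m\geq 0}\frac{Q^\beta}{m!}
\langle a,b,c,t,\dots,t\rangle_{m+3,\beta},
$$
where $(\ ,\ )$ is the Poincar\'e pairing and $t=t_0+t_2+t_4+t_6$ is a
formal variable in $\Hev(X)$.  The {\bf Euler element} is
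$\cE=c_1+t_0-t_4-2t_6$.  Let $\Lambda(X)$ be the $\C$-algebra of power
series generated by the coordinates of $t$ and the structure constants
of $*$.  It is a domain.  In each of its elements the coefficient of
$Q^\beta$ is $e^{t_2\cdot\beta}$ times a polynomial in $t$.  The {\bf
quantum connection} is given by
$$
z\nabla_a=z\partial_a+a*,\qquad
z\nabla_{\xi Q\partial_Q}=z\,\xi Q\partial_Q+\xi*,\qquad
z\nabla_{z\partial_z}=z^2\partial_z-\cE*{}+z\mu .
$$
Here $a\in\Hev(X)$, $\xi\in H^2(X)$, $\xi Q\partial_Q(Q^\beta)=
(\xi\cdot\beta)Q^\beta$, and $\mu$ is the grading operator.

Let $\pi:\tX\to X$ be the blow-up along a smooth connected subvariety
$Z$ of codimension $r\geq 2$ with normal bundle $\nu_Z$, and let $D$
be the exceptional divisor.  Write $\tilde t$ for the formal variable
of $\tX$ and $Q$ for the Novikov variable of $X$.  Send the Novikov
monomial of a class $\beta$ on $\tX$ to
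$Q^{\pi_*\beta}q^{-D\cdot\beta}$, and that of a class $\beta$ on $Z$
to $Q^{\beta}q^{-c_1(\nu_Z)\cdot\beta/(r-1)}$.  We call the locus
$Q=\tilde t=0$ the {\bf origin}.  We need the even part of the
following result.

\begin{theorem}[Iritani {\cite[Theorem~5.18]{I}}]\label{Iritani}
For a suitable integer $d>0$ there are classes $\tau$ on $X$ and
$\varsigma_1,\dots,\varsigma_{r-1}$ on $Z$ with coefficients in
$R=\C((q^{-1/d}))[[Q,\tilde t]]$, and an isomorphism
$$
\Psi:\Hev(\tX)\longrightarrow \Hev(X)\oplus\Hev(Z)^{\oplus(r-1)}
$$
defined over $\C[z]((q^{-1/d}))[[Q,\tilde t]]$, with these properties.
\begin{enumerate}
\item $\Psi$ takes the quantum connection of $\tX$ to the sum of the
pull-backs by $\tau$ and the $\varsigma_j$ of the quantum connections
of $X$ and $Z$.  At $z=0$ it preserves the Poincar\'e pairings.
\item The Jacobian of $(\tau,\varsigma)$ with respect to $\tilde t$ is
invertible.
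\item At the origin, $\tau$ lies in $H^{\geq 4}(X)$ and involves only
negative powers of $q$, and the $H^0$-component of $\varsigma_j$ is a
nonzero constant times $q^{1/(r-1)}$.
\item At the origin, the $X$-component of $\Psi(\pi^*\alpha)$ is
$\alpha$ plus negative powers of $q$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{fields}
Both $\Lambda(\tX)$ and $\Lambda(X)$ embed in $R$.  For the first,
distinct monomials go to distinct monomials.  The second is mapped by
the substitution $t=\tau$.  Given a nonzero element of $\Lambda(X)$,
choose a class $\beta$ of least degree that occurs in it.  The
coefficient of $Q^\beta$ in the image is obtained by substituting
$\tau|_{Q=0}$ into the original coefficient, and it is nonzero by (2).
\end{remark}

\section{Main theorem}

Our goal in this section is the following.

\begin{theorem}\label{main}
Let $X$ and $X'$ be GW-equivalent threefolds with
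$h^{2,0}(X)<h^{2,0}(X')$.  Then $\kappa(X)=\kappa(X')\in\{0,1\}$, and
$X'$ is birational to a fibration over a curve whose general fiber is
an abelian surface.

Consequently two symplectic deformation equivalent threefolds have the
same Hodge numbers if one of them has Kodaira dimension $-\infty$, $2$
or $3$, or if neither is birational to such a fibration.
\end{theorem}

Here is the plan of the proof.  We first find a holomorphic $2$-form
$x$ on $X'$ whose class has type $(1,1)$ on $X$.  The curve class
$\varphi=x\cdot\bar x$ is then positive on $X'$ and negative on $X$.
This forces $K\cdot\varphi=0$, which is impossible if $X'$ is of
general type.  If $\kappa(X')=2$ then $\varphi$ is a positive multiple
of the square of the canonical class of a minimal model, and one
expects such a square to be positive on $X$ as well.  The trouble is
that divisorial contractions and flips change $K^2$, and they do so
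differently on the two sides.  We therefore compare the two squares in
a factor of quantum cohomology, which is a birational invariant.

\begin{lemma}\label{square}
Let $W$ be a threefold and let $x\in H^2(W,\C)$ satisfy $x^2=0$.
\begin{enumerate}
\item If $E\subset W$ is a uniruled prime divisor then
$E\cdot x\cdot\bar x\leq 0$.  Equality holds if $x$ has type $(2,0)$.
\item If $x$ has type $(1,1)$ and $A$ is nef then
$A\cdot x\cdot\bar x\leq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=u+iv$.  Then $u\cdot v=0$ and $u^2=v^2=\frac12 x\cdot\bar x$.
So if $\alpha\cdot x\cdot\bar x>0$, then $u$ and $v$ span a positive
plane for $B_\alpha$.  Now (2) follows from the index theorem.  A
resolution of $E$ has no nonzero holomorphic $2$-form, so its
intersection form has one positive eigenvalue.  This gives (1).
\end{proof}

Suppose $X$ is not uniruled, and let $W$ be a threefold with
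birational morphisms to $X$ and $\hY$.  We use the same letter for a
class and its pull-back to $W$.  By (\ref{disc}) and the projection
formula, every $x\in H^2(X,\C)$ satisfies
\begin{equation}\label{split}
K_X\cdot x\cdot\bar x=N\cdot x\cdot\bar x+\sum a_i\,E_i\cdot x\cdot\bar x .
\end{equation}
For $x$ of type $(2,0)$ this reads
\begin{equation}\label{holo}
K_X\cdot x\cdot\bar x=N\cdot x\cdot\bar x\geq 0 .
\end{equation}
If $X$ is of general type then $N$ is the sum of an ample and an
effective class, and the inequality is strict for $x\neq0$.

\begin{proposition}\label{formula}
Let $X$ be a threefold of general type.  Then $h^{2,0}(X)$ is the
largest dimension of a complex subspace $V\subset H^2(X,\C)$ all of
whose nonzero elements satisfy $x^2=0$ and $K_X\cdot x\cdot\bar x>0$.
\end{proposition}

\begin{proof}
The space $H^{2,0}(X)$ has these properties.  For any such $V$,
equation (\ref{split}) and Lemma~\ref{square}(1) give
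$N\cdot x\cdot\bar x>0$ for $0\neq x\in V$.  Hence taking real parts
maps $V$ injectively onto a positive subspace for $B_N$.  The index
theorem gives $2\dim_\C V\leq 2h^{2,0}(W)+1=2h^{2,0}(X)+1$.
\end{proof}

Let $G$ be the group of graded ring automorphisms of $H^*(X)$ which
fix $p$ and the Chern classes and preserve the Gromov--Witten
invariants of every class $\beta$.  It is a closed subgroup of a
general linear group.

\begin{proposition}\label{class}
Let $X$ and $X'$ be as in Theorem~\ref{main}.  Then neither is
uniruled.  After composing the identification $H^*(X')=H^*(X)$ with an
element of $G$, there is a class $x\neq 0$ which has type $(2,0)$ on
$X'$ and type $(1,1)$ on $X$.  The class $\varphi=x\cdot\bar x$ is
nonzero and $K\cdot\varphi=0$.  On $W$ we have $N\cdot\varphi=0$,
$E_i\cdot\varphi=0$ for all $i$, and $A\cdot\varphi\leq0$ for all nef
classes $A$.
\end{proposition}

\begin{proof}
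By (\ref{RR}) we have $h^{3,0}(X')>0$.  So $X'$ is not uniruled, and
neither is $X$.

The Hodge decompositions of $X$ and $X'$ define two circle actions on
$H^*(X)$, with weight $a-b$ on $H^{a,b}$.  Both circles lie in $G$,
since Chern classes and virtual classes are algebraic.  Any two
maximal compact tori of a connected Lie group are conjugate.  So after
changing the identification we may assume that the circles commute.
Let $m_{j,j'}$ be the dimension of the subspace of $H^2(X,\C)$ of
weight $j$ for $X$ and weight $j'$ for $X'$.  Complex conjugation
gives $m_{-2,2}=m_{2,-2}$.  Therefore
$$
0<h^{2,0}(X')-h^{2,0}(X)=m_{0,2}-m_{2,0},
$$
and $x$ exists.

As $x$ is a nonzero holomorphic form on $X'$, we have $x^2=0$ and
$\varphi\neq0$, and (\ref{holo}) for $X'$ gives $K\cdot\varphi\geq0$.
By Lemma~\ref{square} every term on the right of (\ref{split}) for $X$
is at most zero.  So all of these terms vanish.  The last claim is
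Lemma~\ref{square}(2).
\end{proof}

We next describe such forms on a minimal model.  Let $E_i$ now be the
exceptional divisors of $\hY\to Y$; they are contracted to points.
Let $C\subset H^4(\hY)$ be the span of the classes of exceptional
curves, and put
$$
U=\{\alpha\in H^2(\hY)\mid \alpha\cdot C=0\},\qquad
U^\vee=\{\gamma\in H^4(\hY)\mid E_i\cdot\gamma=0\text{ for all }i\}.
$$
The pairing between $C$ and the span $\langle E_i\rangle$ is perfect,
by the negativity lemma and the $\Q$-factoriality of $Y$.  Hence
\begin{equation}\label{decomp}
H^2(\hY)=U\oplus\langle E_i\rangle,\qquad H^4(\hY)=U^\vee\oplus C .
\end{equation}
The second cohomology of a resolution of $E_i$ is spanned by curves.
So $\alpha\cdot E_i=0$ in $H^4(\hY)$ for all $\alpha\in U$.  Note that
$N\in U$.

\begin{lemma}\label{degenerate}
Let $x\neq0$ be a holomorphic $2$-form on $\hY$ and let
$\varphi=x\cdot\bar x$.  Suppose $N\neq0$ and $N\cdot\varphi=0$.  Then
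\begin{enumerate}
\item $N^2=s\varphi$ for some real number $s\geq0$;
\item $\varphi=N\cdot\lambda$ for some $\lambda\in U$ with
$\lambda\cdot\varphi\geq0$;
\item if $\kappa=1$, the general fiber of the Iitaka fibration has a
nonzero holomorphic $1$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:\hY\to S$ be the Iitaka fibration and $F$ a general fiber.  A
multiple of $N$ is $f^*A$ with $A$ very ample.  We saw above that
$\kappa\neq3$.  The integral of $x\wedge\bar x$ over any surface is
nonnegative, so $x$ restricts to zero on every member of $f^*|A|$.

Suppose $\kappa=2$.  At a general point every plane containing
$\ker df$ is tangent to a member of $f^*|A|$.  So vertical vectors
annihilate $x$.  Being closed, $x$ descends to the open set of $S$
over which $f$ is smooth.  By Fubini's theorem $\varphi$ is a positive
multiple of $[F]$, and so is $N^2$.  This proves (1), and (2) holds
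with $\lambda=N/s$.

Suppose $\kappa=1$.  Then $N$ is a positive multiple of $[F]$, and (1)
holds with $s=0$.  Near a smooth fiber $x=dw\wedge\eta_w$, where $w$ is
a coordinate on $S$ and $\eta_w$ is a holomorphic $1$-form on the
fiber $F_w$.  This proves (3).  For $\alpha\in H^2(\hY)$ we get
\begin{equation}\label{Fubini}
\alpha\cdot\varphi=\int_S\Big(\int_{F_w}\alpha\wedge i\,\eta_w\wedge
\bar\eta_w\Big)\,i\,dw\wedge d\bar w .
\end{equation}
Thus $\alpha\cdot\varphi$ depends only on $\alpha|_F$.  The image $T$
of $H^2(\hY)$ in $H^2(F)$ is a Hodge substructure containing a
K\"ahler class, so the intersection form is nondegenerate on it.
Hence $\varphi=N\cdot\lambda$ for some $\lambda$, which we may take of
type $(1,1)$.  The forms $i\,\eta_w\wedge\bar\eta_w$ are semipositive.
So by (\ref{Fubini}) the class $\lambda|_F$ pairs nonnegatively with
the positive cone of the Lorentzian space $T^{1,1}$.  The closure of
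this cone is self-dual, and therefore
$\lambda\cdot\varphi=N\cdot\lambda^2\geq0$.  Finally
$N\cdot E_i=0$ and $E_i\cdot\varphi=0$, so we may replace $\lambda$ by
its component in $U$.
\end{proof}

\subsection{The nilpotent part of quantum cohomology}

Let $X$ be a threefold which is not uniruled and let $k$ be a field
containing $\Lambda(X)$.  Consider the algebra $V=\Hev(X)\otimes k$
with the product $*$.  Let $\varepsilon(a)$ be the $H^0$-component of
$a\in V$.  Invariants with $\beta\neq0$ and an insertion $p$ vanish,
so $a*p=\varepsilon(a)p$.  Thus $\varepsilon$ is a homomorphism and
$kp$ is an ideal.  Put $I=\ker\varepsilon/kp$.

\begin{definition}
The {\bf nilpotent part} $\fa(X)$ is the maximal ideal of the local
factor of $V/kp$ at $\varepsilon$.  It is a direct summand of $I$,
namely the largest ideal on which $I$ acts nilpotently.  We let
$\theta\in\fa(X)$ be the component of
$\varepsilon(\cE)1-\cE\equiv K+t_4 \pmod{kp}$.

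A class $\varphi\in H^4(X)$ is {\bf null} if $a*\varphi=a\cup\varphi$
for all $a\in V$.  Equivalently, all invariants with $\beta\neq0$ and
an insertion $\varphi$ vanish.
\end{definition}

The coefficient of $p$ in $a*\varphi$ is always $(a,\varphi)$.  So
$\varphi$ is null iff its image in $I$ is annihilated by $I$.  A null
class thus gives both an element $\varphi\in\fa(X)$ and a linear form
$(\,\cdot\,,\varphi)$ on $\fa(X)$.

\begin{remark}\label{isnull}
If $x$ is a holomorphic $2$-form then $x\cdot\bar x$ is null.  Indeed,
the stable maps in a class $\beta\neq0$ sweep out a proper closed
subset whose two-dimensional components are uniruled.  The class
$x\cdot\bar x$ restricts to zero on this subset.
\end{remark}

\begin{lemma}\label{birational}
Let $X_1$ and $X_2$ be birational threefolds which are not uniruled.
There is a bijection between their null classes under which
corresponding classes have the same pull-back to a common resolution.
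Over a suitable common field there is an isomorphism of algebras
$\fa(X_1)\to\fa(X_2)$ which preserves $\theta$, the null classes and
their linear forms.
\end{lemma}

\begin{proof}
By weak factorization \cite{AKMW} it is enough to treat a blow-up
$\pi:\tX\to X$ along a point or a smooth connected curve.  We use
Theorem~\ref{Iritani}, and take for $k$ the fraction field of $R$
(Remark~\ref{fields}).  We regard $\Hev(X)$ as a summand of the target
of $\Psi$.

Every null class $\gamma$ on $\tX$ is a pull-back.  To see this let
$\ell$ be the class of a line in a fiber of $D\to Z$.  Such lines are
unobstructed.  The invariant $\langle\gamma,D,D\rangle_\ell$ if $Z$ is
a curve, and $\langle\gamma,D,\ell\rangle_\ell$ if $Z$ is a point,
equals $D\cdot\gamma$.  So $D\cdot\gamma=0$, which means that
$\gamma\in\pi^*H^4(X)$.

Next we show that at the origin $\Psi(\pi^*\alpha)=\alpha$ for all
$\alpha\in H^4(X)\oplus H^6(X)$.  Since $\pi^*\alpha$ restricts to
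zero on $D$, at the origin it is annihilated by
$z\nabla_{q\partial_q}=zq\partial_q-D*$.  Hence $\Psi(\pi^*\alpha)$ is
annihilated by $z\nabla_{q\partial_q}$ too.  On a summand $\Hev(Z)$
this operator is
$$
zq\partial_q+\Big(q\partial_q\varsigma_j-\frac{c_1(\nu_Z)}{r-1}\Big)\cup ,
$$
which is invertible modulo $z$ by (3).  So the $Z$-components of
$\Psi(\pi^*\alpha)$ are divisible by every power of $z$, and vanish.
On $\Hev(X)$ the operator is $zq\partial_q+(q\partial_q\tau)\cup$.  It
annihilates $\alpha$ for reasons of degree, and so it annihilates
$\Psi(\pi^*\alpha)-\alpha$.  By (4) this difference involves only
negative powers of $q$.  So does $\tau$, and by looking at the highest
power of $q$ we see that the difference is zero.

To move away from the origin fix an integral ample class $\xi$ on $X$.
The derivation
$\delta=\xi Q\partial_Q+\sum\tilde t^{\,i}\partial/\partial\tilde t^{\,i}$
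grades the monomials in $Q$ and $\tilde t$ by nonnegative integers.
On both sides of $\Psi$ the operator $\cL=z\nabla_\delta-\tilde t_0$
has the form $z\delta+\sum_{n\geq0}M_n$, where $M_n$ has degree $n$
and does not depend on $z$.  Moreover $M_0$ is the cup product with
the pull-back of $\xi$, so it does not depend on $q$.  We claim:
\begin{equation}\label{constant}
\text{if $\cL\sigma=0$ and $\sigma_0$ does not depend on $z$, then
$\sigma=\sigma_0$.}
\end{equation}
Here $\sigma_n$ is the part of degree $n$.  Indeed, let $n>0$ be least
with $\sigma_n\neq0$.  Then $(nz+M_0)\sigma_n=-M_n\sigma_0$ does not
depend on $z$.  This is impossible, because the coefficient of each
power of $q$ in $\sigma_n$ is a polynomial in $z$.

On $\tX$ we have $\cL p=0$.  So $\Psi(p)=p$ by (\ref{constant}), and
$\cL p=0$ on the other side as well.  Hence $\Psi$ and $\cL$ descend
to the quotients by $p$, where (\ref{constant}) still holds.  Modulo
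$p$, the operator $\cL$ multiplies a null class by the same scalar by
which it multiplies $p$, that is, by zero.  Let $\varphi\in H^4(X)$,
and suppose that one of $\varphi$ and $\pi^*\varphi$ is null.
Applying (\ref{constant}) to $\Psi^{-1}(\varphi)$ or to
$\Psi(\pi^*\varphi)$ we get
\begin{equation}\label{modp}
\Psi(\pi^*\varphi)\equiv\varphi\pmod p .
\end{equation}

Now set $z=0$.  Let $\Theta$ be the Jacobian of $(\tau,\varsigma)$ and
let $u=\Psi(1)$.  Property (1) gives $\Psi(a*b)=\Theta(a)*\Psi(b)$.
Hence $\Psi(a)=\Theta(a)*u$, the element $u$ is invertible, and
$\Theta$ is an isomorphism of algebras.  The $z$-direction of the
connection shows that $\Theta$ preserves Euler elements.  Also
$(u,p)=(\Psi(1),\Psi(p))=1$, so the $X$-component of $u$ has
$\varepsilon=1$.  Therefore $\Theta(p)=u^{-1}*p=p$.  It follows that
$\Theta$ respects $\varepsilon$ and induces an isomorphism
$\fa(\tX)\to\fa(X)$ preserving $\theta$.

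By (\ref{modp}) we have $\Psi(a*\pi^*\varphi)\equiv\Theta(a)*\varphi$
modulo $p$.  So if one of $\varphi$ and $\pi^*\varphi$ is null then
both are, and $\Theta(\pi^*\varphi)\equiv u^{-1}*\varphi\equiv\varphi$.
The linear forms correspond because $a*\varphi=(a,\varphi)p$ whenever
$\varepsilon(a)=0$.
\end{proof}

On $\hY$ the nilpotent part splits into a piece that comes from $Y$
and a piece that comes from the singular points.  We will not need to
compute the second piece.

\begin{lemma}\label{structure}
The algebra $\fa(\hY)$ is a direct sum of two ideals $P$ and $L$,
where $P=(U\oplus U^\vee)\otimes k$.  Moreover:
\begin{enumerate}
\item every class in $U^\vee$ is null, and its linear form vanishes
on $L$;
\item $N*a=N\cup a$ for all $a$;
\item $\theta=N+\theta_1+\theta_2$ with $\theta_1\in U^\vee\otimes k$
and $\theta_2\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\neq0$ be a class with a nonzero invariant.  We claim that
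either
\begin{itemize}
\item[(a)] $\beta$ is a sum of exceptional curves, or
\item[(b)] $N\cdot\beta=0$ and $E_i\cdot\beta=0$ for all $i$.
\end{itemize}
Let $O\subset\hY$ be the preimage of a union of small closed
neighborhoods of the singular points, so that every compact
holomorphic curve in $O$ is exceptional.  Choose an almost complex
structure $J$ which is tamed by a K\"ahler form, agrees with the given
complex structure on $O$, and is generic elsewhere.  Every simple
$J$-sphere $\Gamma$ not contained in $O$ is then regular
\cite[Chapter~3]{MS}.  Its unparametrized moduli space has dimension
$2c_1\cdot\Gamma$, so $K\cdot\Gamma\leq0$.  It meets each $E_i$
positively, so (\ref{disc}) gives
\begin{equation}\label{generic}
N\cdot\Gamma\leq-\sum a_i\,E_i\cdot\Gamma\leq0 .
\end{equation}
The class $\beta$ is represented by a $J$-holomorphic stable map.  It
is also effective for the original complex structure, so
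$N\cdot\beta\geq0$.  As $N$ vanishes on exceptional curves, equality
holds in (\ref{generic}) for each component of the image that is not
exceptional.  Such a component is therefore disjoint from
$\bigcup E_i$, which is the whole exceptional locus since $Y$ is
$\Q$-factorial.  The image is connected, and the claim follows.

Put $L_1=(\langle E_i\rangle\oplus C)\otimes k$, so that
$I=P\oplus L_1$ by (\ref{decomp}).  In case (a) all algebraic stable
maps lie in the exceptional locus.  An insertion from $U^\vee$
restricts to zero there, and an insertion from $U$ gives zero by the
divisor equation.  In case (b) we have $c_1\cdot\beta=0$, so only
invariants with all insertions in $H^2$ can be nonzero.  An insertion
$E_i$ or $N$ gives zero by the divisor equation.  Thus the classes in
$U^\vee$ are null, (2) holds, and no nonzero invariant has insertions
from both $P$ and $L_1$.

The cup product of $P$ with $L_1$ is also zero.  Hence $P*L_1=0$.
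Since $P$ and $L_1$ are orthogonal complements in $I$, both are ideals
of $I$.  As $U^\vee$ consists of null classes, $P*P$ is orthogonal to
it, so $P*P\subset U^\vee\otimes k$ and $P*P*P=0$ in $I$.  Therefore
$\fa(\hY)=P\oplus L$ with $L\subset L_1$.  This gives the rest of (1),
and (3) follows from (\ref{disc}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $x$ and $\varphi$ from Proposition~\ref{class}.  Objects attached
to $X'$ carry a prime.  By Remark~\ref{isnull} the class $\varphi$ is
null on $X'$, hence on $X$.  Denote the corresponding null classes on
$\hY$ and $\hY'$ by $\varphi$ too.  On $\hY$, Proposition~\ref{class}
shows that $\varphi$ is a nonzero class of type $(2,2)$ in $U^\vee$,
that $N\cdot\varphi=0$, and that $A\cdot\varphi\leq0$ for $A$ ample.
On $\hY'$ it is the class $x\cdot\bar x$ of a holomorphic form.  It
lies in $U'^\vee$, and $N'\cdot\varphi=0$ by (\ref{holo}).

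Suppose first that $N'\neq0$.  The identification of $H^*(X)$ with
$H^*(X')$ preserves the quantum product, after the corresponding
linear change of the variable $t$.  By Lemmas~\ref{birational} and
\ref{structure} we obtain, over some field $k$, a single algebra with
two decompositions into ideals
$$
\fa=P\oplus L=P'\oplus L',
$$
a single element $\theta$, and a nonzero element $\varphi\in P\cap P'$.

Lemma~\ref{degenerate} gives $N'^2=s'\varphi$ with $s'\geq0$, and
$\varphi=N'\cdot\lambda$ with $\lambda\in U'$ and
$(\lambda,\varphi)\geq0$.  By Lemma~\ref{structure} for $\hY'$ we have
$\varphi=\theta*\lambda$ in $\fa$.  Let $\lambda_1\in U\otimes k$ be
the component of $\lambda$ with respect to
$\fa=(U\otimes k)\oplus(U^\vee\otimes k)\oplus L$.  Projecting to $P$
and using Lemma~\ref{structure} for $\hY$, we find
$$
\varphi=N\cdot\lambda_1,\qquad
\lambda_1\cdot\varphi=(\lambda,\varphi)\geq0 .
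$$
In particular $N\neq0$.  The linear equation $N\cdot a=\varphi$ has
real coefficients and a solution over $k$.  So it has a real solution
$a$, which we may take of type $(1,1)$.  Then
$$
B_N(a,a)=a\cdot N\cdot\lambda_1=\varphi\cdot\lambda_1\geq0,\qquad
B_N(a,N)=N\cdot\varphi=0,\qquad B_N(N,N)\geq0 .
$$
Modulo its kernel, $B_N$ is a Lorentzian form on $H^{1,1}(\hY,\R)$,
and the image of $a$ is nonzero.  Two orthogonal vectors of
nonnegative square in a Lorentzian space are proportional.  Hence
$N^2=s\varphi$ for a real number $s$.  If $s\neq0$ then
$A\cdot N^2>0$ for $A$ ample, while $A\cdot\varphi\leq0$.  So
$s\leq0$.

We now compute $N*N'$ in $\fa$.  The second decomposition gives
$N'*\theta=N'^2=s'\varphi$.  The first gives
$N'*\theta=N'*N+N'*\theta_2$, where the first term lies in $P$ and the
second in $L$.  Since $\varphi\in P$, we conclude that
$N'*N=s'\varphi$.  Exchanging the two decompositions we get
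$N*N'=s\varphi$.  Hence $s=s'=0$, that is, $\kappa(X)=\kappa(X')=1$.
The general fiber of the Iitaka fibration of $Y'$ is a smooth surface
with numerically trivial canonical class.  It has a nonzero
holomorphic $2$-form because $h^{3,0}(X')>0$, and a nonzero
holomorphic $1$-form by Lemma~\ref{degenerate}(3).  So it is an
abelian surface.

Suppose now that $N'=0$.  Since $h^{3,0}(X')>0$, the canonical divisor
of $Y'$ is trivial.  Terminal singularities are rational, so Serre
duality on $Y'$ gives $h^{1,0}(X')=h^{2,0}(X')>0$.  By a theorem of
Kawamata \cite[Theorem~8.3]{Ka1} the Albanese map of $Y'$ is a fiber
bundle which becomes trivial over a finite \'etale cover of the base.
The singularities of $Y'$ are isolated, so $Y'$ is smooth.  The fiber
is a K3 surface or an abelian variety.

Assume it is a K3 surface.  Then $b_1=2$.  Let $F$ and $F'$ be general
fibers of the Albanese maps of $X$ and $X'$.  Their classes both span
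$H^1\cup H^1$, so $[F]=c\,[F']$ with $c\neq0$.  By Riemann--Roch
$$
\chi(\mathcal{O}_F)=[F]\cdot(c_1^2+c_2)/12=c\,\chi(\mathcal{O}_{F'})=2c .
$$
No component of $F$ is uniruled, so $c>0$.  Every holomorphic $2$-form
on the product of a K3 surface and an elliptic curve comes from the K3
surface, so $[F']\cdot\varphi>0$.  Hence $[F]\cdot\varphi>0$, which
contradicts Proposition~\ref{class} since $F$ is nef.

So $Y'$ is an \'etale quotient of an abelian threefold.  The
corresponding finite cover of $X$ has $b_1=6$ and an Albanese map of
degree one, because this degree is determined by the integral
cohomology ring.  Hence $\kappa(X)=0$.  If $h^{1,0}\geq2$, then the
linear parts of the deck transformations fix two $1$-forms and a
volume form, so they are trivial.  In that case $Y'$ is abelian, and
the same argument shows that $X$ is birational to an abelian
threefold.  This contradicts $h^{2,0}(X)<h^{2,0}(X')$.  Therefore
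$h^{1,0}=1$, and the Albanese map of $Y'$ is a fibration in abelian
surfaces.
\end{proof}

\section{Fibrations in abelian surfaces}\label{examples}

Both exceptions in Theorem~\ref{main} occur for GW-equivalent
threefolds.  Let $\zeta=e^{2\pi i/3}$ and $E=\C/\Z[\zeta]$.  For
$m\geq1$ let $C_m$ be the smooth projective model of the curve
$v^3=g(u)$, where $g$ is a polynomial of degree $3m$ with simple
roots.  It has genus $3m-2$.  Define $X_m^{\pm}$ to be the quotient of
$E\times E\times C_m$ by the free action of $\Z/3$ generated by
$$
(w_1,w_2,u,v)\longmapsto(\zeta^{\pm1}w_1,\;w_2+\tfrac13,\;u,\;\zeta v).
$$
The function $u$ defines a fibration of $X_m^\pm$ with general fiber
$E\times E$.  The Kodaira dimension is $0$ for $m=1$ and $1$ for
$m\geq2$.

\begin{proposition}
Let $m\geq1$.
\begin{enumerate}
\item The threefolds $X_m^+$ and $X_m^-$ are GW-equivalent.
\item $h^{2,0}(X_m^+)=m-1$ and $h^{2,0}(X_m^-)=2m-1$.
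\item They are not symplectic deformation equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugating $w_1$ and $w_2$ defines an orientation preserving
diffeomorphism $X_m^+\to X_m^-$.  Real cohomology injects into that of
the cover, where the Chern classes are pulled back from $C_m$.  So the
diffeomorphism matches the real Chern classes.  Neither threefold
contains a rational curve.  This proves (1).

The holomorphic $1$-forms on $C_m$ have a basis consisting of
$u^j\,du/v$ with $0\leq j\leq m-2$ and $u^j\,du/v^2$ with
$0\leq j\leq 2m-2$.  The invariant $2$-forms on the cover are spanned
by the products of $dw_1$ with the forms of the first kind for
$X_m^+$, and with those of the second kind for $X_m^-$.  This proves
(2).

The real cohomology ring of $X_m^+$ is $H^*(S)\otimes H^*(E)$, where
$S=(E\times C_m)/(\Z/3)$ and $H^1(S)=0$.  Write a class of degree two
as $\alpha=\sigma+c\,e$, where $\sigma\in H^2(S)$ and $e$ generates
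$H^2(E)$.  Then $\alpha^3=3c\,\sigma^2e$, and the determinant of
$B_\alpha$ is a nonzero constant times $c^{\,b_2(S)-1}\int_S\sigma^2$.
So $B_\alpha$ is nondegenerate whenever $\alpha^3\neq0$, and its
signature is constant along any path of symplectic forms.  For a
K\"ahler class this signature determines $h^{2,0}$.  Now (3) follows
from (2).
\end{proof}

Two problems are left open by these results.

\begin{question}
Can two symplectic deformation equivalent threefolds, one of them
birational to a fibration in abelian surfaces, have different Hodge
numbers?
\end{question}

\begin{question}
Theorem~\ref{main} covers the first plurigenus $h^{3,0}$.  Are the
higher plurigenera of a threefold of general type also determined by
its symplectic deformation class?
\end{question}

\end{document}
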